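\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\mb}{{\bar m}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\cE}{\mathcal{E}}

\title{Feedback Capacity Region of the Gaussian X Channel to within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to within a constant number of bits, the capacity region of the two-user Gaussian X channel in which each transmitter hears the output of its own receiver. The result holds for all channel gains, for any number of antennas, and for all nine messages that two transmitters can send to two receivers. The gap depends only on the number of antennas. The approximating region consists of seven cutset bounds and four three-message bounds. One consequence is that no exceptional set of gains is needed, in contrast with the known approximation without feedback. Another is that feedback and cross messages together give an unbounded gain over either of them alone. The scheme builds on the idea of Suh and Tse of forwarding interference learned through feedback. Its new element is a combination of the two interference signals that a transmitter can compute before it has decoded anything, and that both receivers can later remove. We also obtain the region when a transmitter hears both receivers.
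\end{abstract}

\section{Introduction}

Feedback does not raise the capacity of a memoryless link \cite{Shannon}, and it adds only a bounded number of bits in the two-user Gaussian multiple access channel \cite{Ozarow}. Suh and Tse \cite{SuhTse} showed that interference changes this picture. In the two-user interference channel (IC), a transmitter that hears its own receiver learns the interference which that receiver suffered. It can forward this interference so that one receiver profits and the other can cancel it. This fills the signal levels that stay empty without feedback, the \emph{resource holes}, and it yields the capacity region to within 2 bits.

What happens when each transmitter has a message for \emph{each} receiver? This is the X channel \cite{MMK,JafarShamai}, the basic example of a network that needs interference alignment. It is much less well understood than the IC. Without feedback, the single-antenna channel has $4/3$ degrees of freedom for almost all gains \cite{Motahari}, and its sum capacity has been approximated to within a constant outside an outage set of gains \cite{Niesen}. With feedback, to our knowledge, only degrees of freedom were known. We show that feedback leads to a complete and simple approximation, valid for every channel.

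One consequence is visible in the generalized degrees of freedom (g.d.o.f.) of the symmetric channel. Let $d(\alpha)$ be the limit of $C_{\sf sum}/\log\SNR$ as $\SNR\to\infty$ with $\INR=\SNR^\alpha$. We find that with feedback
\begin{align}\label{eq:gdof}
d(\alpha)=\begin{cases}2-\frac{2\alpha}{3},&0\le\alpha<1,\\ 2\alpha-\frac23,&\alpha>1.\end{cases}
\end{align}
At $\alpha=\frac12$ this is $\frac53$. The X channel without feedback has $1$ there \cite{HCJ}, and the IC with feedback has $\frac32$ \cite{SuhTse}.

Our main result covers the whole region, for arbitrary channel matrices with $L$ antennas per terminal. We also allow messages wanted by both receivers and messages known to both transmitters. These make up the general set of nine messages, whose degrees of freedom without feedback were studied in \cite{WangVaranasi}. The gap is at most $188L+6L\log L$ bits per message. We have not tried to optimize it.

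The converse extends the genie argument of \cite{SuhTse}, and most of the work is in the scheme. To align at the unintended receiver, a signal may have to be sent on levels where it collides with another signal, or where the other transmitter cannot hear it. The transmitters then cannot decode each other, which is the first step of the block Markov scheme in \cite{SuhTse}. We resolve the collision with a signal built from the feedback alone, which costs the receivers only a bounded number of bits.

Feedback in X channels has been studied in \cite{CadambeJafar,Maleki,TMPS,Abdoli}. Cadambe and Jafar \cite{CadambeJafar} showed that it does not increase the degrees of freedom of fully connected X networks with generic time-varying gains. The other three papers use it to make up for missing or delayed channel knowledge. Constant-gap results with feedback are known for the IC with other feedback links \cite{Sahai}, with multiple antennas \cite{Ashraphijuo}, and with $K$ symmetric users \cite{Mohajer}. None of these has cross messages. Section~\ref{sec:compare} lists the ideas that we borrow.

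\section{Model}

At time $i$, receiver $j\in\{1,2\}$ observes
\begin{align}
Y_{ji}=H_{j1}X_{1i}+H_{j2}X_{2i}+Z_{ji}.
\end{align}
The $H_{jm}$ are fixed complex $L\times L$ matrices known to all terminals. Missing antennas correspond to zero rows or columns. The noises $Z_{ji}\sim\mathcal{CN}(0,I)$ are independent across $j$ and $i$. Over a code of length $N$, each input satisfies $\frac1N\sum_iE\|X_{mi}\|^2\le1$.

There are nine independent uniform messages $W_{jm}$ of rates $R_{jm}$, with $j,m\in\{0,1,2\}$. The index $j$ names the receiver that wants the message, and $m$ names the transmitter that knows it. The value $0$ means both. The usual X channel has only the four messages with $j,m\ge1$. The input $X_{mi}$ is a function of the messages known to transmitter $m$ and of the past outputs $Y_m^{i-1}$. The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing average error probability.

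Logarithms are to base 2, and $\jb=3-j$, $\mb=3-m$. Let $H$ be the full $2L\times2L$ matrix, $H_{j\bullet}$ its $j$th block row and $H_{\bullet m}$ its $m$th block column. Put $\ell(M)=\log\det(I+M^*M)$ and
\begin{align}
n_{jm}=\ell(H_{jm}),\quad \rho_j=\ell(H_{j\bullet}),\quad \tau_m=\ell(H_{\bullet m}),\quad D=\ell(H),\quad k_{jm}=\tau_m-n_{\jb m}.
\end{align}
Informally, $k_{jm}$ counts the signal levels of transmitter $m$ that only receiver $j$ sees. Let $S_j=\sum_{m=0}^2(R_{jm}+R_{0m})$ be the total rate wanted by receiver $j$, and let $R_\Sigma$ be the sum of all nine rates.

\section{Symmetric Sum Capacity to within a Constant}

We begin with single antennas, the four usual messages, and $|H_{11}|^2=|H_{22}|^2=\SNR$, $|H_{12}|^2=|H_{21}|^2=\INR$. The phases are arbitrary. This case shows the main ingredients of the general scheme. Put $n_d=\log(1+\SNR)$, $n_c=\log(1+\INR)$ and $\rho=\log(1+\SNR+\INR)$.

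\begin{theorem}\label{thm:sym}
Let
\begin{align}
\overline C=\min\left\{\frac{8\rho-2n_d-2n_c}{3},\ \log\left(1+2\SNR+2\INR+|\det H|^2\right)\right\}.
\end{align}
For all channel gains, the sum capacity satisfies $\overline C-744\le C_{\sf sum}\le\overline C+2$.
\end{theorem}

Since $|\det H|\ge|\SNR-\INR|$, this gives (\ref{eq:gdof}). The next three subsections give intuition, and the last one gives the proof.

\subsection{An Achievable Scheme for the Deterministic Model}

Consider the linear deterministic model \cite{ADT} with $\alpha=\frac12$. Each input is a pair of bits (top, bottom). Each receiver sees its own transmitter's pair, with the other transmitter's top bit added modulo 2 to the bottom level.

Transmitter 1 has bits $a,p_1,p_2,p_3$ for receiver 1 and a bit $b'$ for receiver 2. Transmitter 2 has bits $b,q_1,q_2,q_3$ for receiver 2 and a bit $a'$ for receiver 1. With $\hat a=a\oplus a'$ and $\hat b=b\oplus b'$, the scheme is as follows.
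\begin{center}
\begin{tabular}{c|cc|cc}
slot&transmitter 1&transmitter 2&receiver 1&receiver 2\\\hline
1&$(a,\ p_1\oplus b')$&$(b,\ q_1\oplus a')$&$(a,\ p_1\oplus\hat b)$&$(b,\ q_1\oplus\hat a)$\\
2&$(\hat b,\ p_2)$&$(\hat a,\ q_2)$&$(\hat b,\ p_2\oplus\hat a)$&$(\hat a,\ q_2\oplus\hat b)$\\
3&$(\hat a,\ p_3)$&$(\hat b,\ q_3)$&$(\hat a,\ p_3\oplus\hat b)$&$(\hat b,\ q_3\oplus\hat a)$
\end{tabular}
\end{center}
Feedback gives transmitter 1 the bit $\hat b$ after slot 1 and the bit $\hat a$ after slot 2. Receiver 1 reads $a,\hat b,\hat a$ on its top level, and then finds $p_1,p_2,p_3$ and $a'$. Receiver 2 is symmetric. Ten bits are delivered in three slots.

\begin{remark}[\textbf{Sending a Bit Where Its Receiver Cannot Hear It}]
In slot 1, the bit $b'$ does not reach receiver 2 at all. It is sent only so that it merges with $b$ at receiver 1. From then on the two bits cost receiver 1 a single level. Slot 2 forwards the merged bit, and this is how transmitter 2 learns $b'$.
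\end{remark}

\subsection{Optimality of the Scheme for the Deterministic Model}

Receiver 1 has two levels per slot, which must hold its own messages and the interference. Every bit of $W_{21}$ costs it a level. So does every bit of $W_{22}$, except for one bit per slot that it cannot see. Alignment lets these two costs overlap, but it reduces neither. This suggests $R_{11}+R_{12}+R_{21}\le2$ and $R_{11}+R_{12}+R_{22}\le3$. Adding these and their mirror images gives $R_\Sigma\le\frac{10}{3}$. Section~\ref{sec:outer} proves the Gaussian form of this count.

\subsection{An Achievable Scheme for the Gaussian Channel}

In the example, transmitter 1 could decode $\hat b$ at once. In general it can decode nothing at that point, and we need an analog substitute. Write $X_m=V_m^1+V_m^2$, where $V_m^j$ is meant for receiver $j$. Ignoring noise,
\begin{align}\label{eq:scalar}
H_{22}Y_1-(\det H)V_1^1&=H_{12}Y_2+(\det H)V_1^2\nonumber\\
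&=H_{22}\left(H_{11}V_1^2+H_{12}V_2^2\right)+H_{12}\left(H_{21}V_1^1+H_{22}V_2^1\right).
\end{align}
The first expression shows that transmitter 1 can compute this signal from its feedback. The second shows that it lets transmitter 2 separate $V_1^2$ from $V_1^1$. The third shows that it depends only on the two interference terms. If both receivers eventually learn these terms, they can cancel any codeword indexed by the signal. Section~\ref{sec:inner} turns this into a code.

\subsection{Constant Gap to the Sum Capacity}

We apply Theorems~\ref{thm:inner} and~\ref{thm:outer} below with $L=1$. Here $\rho_j=\tau_m=\rho$, and the second term of $\overline C$ is $D$. The sum of the four bounds (\ref{eq:b}), together with (\ref{eq:e}), gives the upper bound in Theorem~\ref{thm:sym}. For the lower bound take
\[
R_{11}=R_{22}=\tfrac13(2\rho+n_d-2n_c),\qquad R_{12}=R_{21}=\tfrac13(2\rho+n_c-2n_d).
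\]
These rates meet (\ref{eq:b}) with equality. They are nonnegative and satisfy (\ref{eq:a}), (\ref{eq:c}) and (\ref{eq:d}), because $\max(n_d,n_c)\le\rho\le n_d+n_c$. Scale them down if necessary to satisfy (\ref{eq:e}). Their sum is then $\overline C$, and Theorem~\ref{thm:inner} loses at most 186 bits from each.

\section{Capacity Region to within a Constant Gap}

Let $\mathcal P$ be the set of nonnegative rate vectors such that, for all $j,m\in\{1,2\}$,
\begin{align}
S_j&\le\rho_j,\label{eq:a}\\
S_j+R_{\jb m}&\le\rho_j+k_{\jb m},\label{eq:b}\\
R_{0m}+R_{1m}+R_{2m}&\le\tau_m,\label{eq:c}\\
R_{0m}+R_{\mb m}&\le n_{\mb m},\label{eq:d}\\
R_\Sigma&\le D.\label{eq:e}
\end{align}
We write $(R-c)^+$ for the vector with entries $\max(R_{jm}-c,0)$.

\subsection{An Achievable Rate Region}\label{sec:inner}

The scheme is block Markov, and the messages of each block pass through three stages, as in the example. In the first they are sent with the interference aligned. In the second each transmitter forwards the matrix form of (\ref{eq:scalar}), after which the transmitters decode each other. In the third the transmitters deliver the messages jointly. The receivers decode backward, so they can strip off the first two stages.

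\begin{theorem}\label{thm:inner}
Let $\Delta=62L+2L\log L$. If $R\in\mathcal P$, then $(R-3\Delta)^+\in\mathcal C$.
\end{theorem}

\begin{IEEEproof}
We first choose a rate split. For $j,m\in\{1,2\}$, the message $W_{jm}$ will have a private part of rate $p_{jm}$ and an aligned part of rate $s_j$. The message $W_{j0}$ will have a private part of rate $z_j$.

\begin{lemma}\label{lem:split}
For $R\in\mathcal P$ there are nonnegative $z_j,p_{jm},s_j$ with
\[
z_j\le R_{j0},\quad p_{jm}+s_j\le R_{jm},\quad p_{jm}\le k_{jm},\quad p_{jj}=\min(R_{jj},k_{jj}),
\]
such that $\sigma_j=z_j+p_{j1}+p_{j2}+s_j$ satisfies
\begin{align}\label{eq:sigma}
R_\Sigma-\rho_\jb\le\sigma_j\le D-\rho_\jb .
\end{align}
Moreover, if $s_j>0$, then
\begin{align}\label{eq:s}
p_{j1}=k_{j1},\quad p_{j2}=k_{j2},\quad s_j+k_{j1}+k_{j2}\le D-\rho_\jb.
\end{align}
\end{lemma}
\begin{IEEEproof}
Start with the stated $p_{jj}$ and with $z_j=p_{j\jb}=s_j=0$. Then $\sigma_j\le k_{jj}\le D-\rho_\jb$, by (F4) in Appendix~\ref{app:det}. If $\sigma_j\ge R_\Sigma-\rho_\jb$, stop. Otherwise raise $z_j$ up to $R_{j0}$, then $p_{j\jb}$ up to $\min(R_{j\jb},k_{j\jb})$, then $s_j$ up to $\min_m(R_{jm}-p_{jm})$. Stop as soon as $\sigma_j=R_\Sigma-\rho_\jb$, which is at most $D-\rho_\jb$ by (\ref{eq:e}).

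This value is reached. If the process ran to its end, $\sigma_j$ would be
\[
R_{j0}+\min\{R_{j1}+R_{j2},\ R_{j1}+k_{j2},\ R_{j2}+k_{j1}\}.
\]
Since $R_\Sigma=S_\jb+R_{j0}+R_{j1}+R_{j2}$, this is at least $R_\Sigma-\rho_\jb$ by (\ref{eq:a}) and (\ref{eq:b}) for receiver $\jb$. Finally, $s_j>0$ forces $R_{jm}>p_{jm}=\min(R_{jm},k_{jm})$ for both $m$, which gives (\ref{eq:s}).
\end{IEEEproof}

\textbf{Message Splitting:} For $j,m\in\{1,2\}$, split $W_{jm}$ into a private part $w^p_{jm}$, an aligned part $w^s_{jm}$ and a common part, of \emph{nominal} rates $p_{jm}$, $s_j$ and $R_{jm}-p_{jm}-s_j$. Split $W_{j0}$ into a private and a common part, of nominal rates $z_j$ and $R_{j0}-z_j$. Each of $W_{00},W_{01},W_{02}$ is one common part. Let $w_m^c$ collect the three common parts known only to transmitter $m$.

A part of nominal rate $\nu$ is sent at the \emph{actual} rate $r=(\nu-\Delta)^+$, and takes $\lfloor2^{Nr}\rfloor$ values per block of length $N$. Each message therefore loses at most $3\Delta$, and:
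\begin{align}\label{eq:slack}
\text{a nonzero sum of actual rates is at most the sum of the nominal rates minus }\Delta.
\end{align}

\textbf{Codebooks:} A codeword is an $L\times N$ or $2L\times N$ array, with the size that fits the formulas below. Its real and imaginary parts lie in $[-\frac12,\frac12)$. All codebooks are independent and are drawn afresh in each block. Their codewords are independent and uniform, with one exception. For each $j$, both transmitters use the same \emph{aligned} codebook
\begin{align}
u_j^s(w)=(wg_j+g_j')\bmod1,\qquad w=0,1,2,\ldots,
\end{align}
where $g_j,g_j'$ are independent uniform $2L\times N$ arrays and the reduction is to $[-\frac12,\frac12)$ in each real coordinate. These codewords are uniform and pairwise independent. The difference $u_j^s(w)-u_j^s(w')$ is determined by $w-w'$ and the signs of its $4LN$ real coordinates.

We use the precoders
\begin{align}
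P_{jm}=(I+H_{\jb m}^*H_{\jb m})^{-1/2},\qquad K_j=(I+H_{\jb\bullet}^*H_{\jb\bullet})^{-1/2},
\end{align}
and let $K_{j1},K_{j2}$ be the upper and lower $L$ rows of $K_j$. The matrices $P_{jm}$, $K_j$, $H_{\jb m}P_{jm}$ and $H_{\jb\bullet}K_j$ have operator norm at most 1. Put $\gamma=1/(9\sqrt L)$. For an array $x$, write $|x|=\|x\|_F/\sqrt{NL}$. If $u$ is a codeword and $\|A\|\le1$, then $|\gamma Au|\le\gamma\le\frac19$. We call a block \emph{typical} if $|Z_1|,|Z_2|\le\frac{10}9$ in it.

\textbf{Stage 1:} The fresh signal of transmitter $m$ is $V_m=V_m^0+V_m^1+V_m^2$, where
\begin{align}
V_m^0=\gamma u^c_m(w_m^c),\qquad V_m^j=\gamma P_{jm}u^p_{jm}(w^p_{jm})+\gamma K_{jm}u_j^s(w^s_{jm})\quad(j=1,2).
\end{align}
Let $V$, $V^0$, $V^j$ and $Z$ denote the arrays stacked over the two transmitters or receivers. Define
\[
J_j=\gamma H_{\jb1}K_{j1}\left(u_j^s(w^s_{j1})-u_j^s(w^s_{j2})\right).
\]
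Then $H_{\jb\bullet}V^j-J_j=\gamma H_{\jb\bullet}K_ju_j^s(w^s_{j2})+\gamma\sum_mH_{\jb m}P_{jm}u^p_{jm}(w^p_{jm})$, so
\begin{align}\label{eq:align}
|H_{\jb\bullet}V^j-J_j|\le\tfrac13.
\end{align}
Up to the noise level, then, the interference depends only on the difference of two aligned codewords.

\textbf{Stage 2:} Let $\tilde Y_j=H_{j\bullet}V+Z_j$ be the output with the signals of the other stages removed. We describe transmitter 1. Transmitter 2 does the same with the indices 1 and 2 exchanged. Let
\[
\Phi=[\Phi_1\ \Phi_2]=(I+H_{\bullet2}H_{\bullet2}^*)^{-1/2},\qquad G=\Phi H_{\bullet1},
\]
where $\Phi_1,\Phi_2$ have $L$ columns each. Both $\Phi$ and $\Phi H_{\bullet2}$ have norm at most 1. Transmitter 1 computes
\begin{align}
T_1=\Phi_1\tilde Y_1-GV_1^1
\end{align}
and rounds each entry to the nearest Gaussian integer. The result $t_1$ satisfies $|t_1-T_1|\le1$. Because $\Phi_1H_{1\bullet}+\Phi_2H_{2\bullet}=[G\ \ \Phi H_{\bullet2}]$, we have the two further forms
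\begin{align*}
T_1&=-\Phi_2\tilde Y_2+G(V_1^0+V_1^2)+\Phi H_{\bullet2}V_2+\Phi Z\\
&=\Phi_1H_{1\bullet}(V^0+V^2)-\Phi_2H_{2\bullet}V^1+\Phi H_{\bullet2}V_2^1+\Phi_1Z_1 .
\end{align*}
Put $\overline T_1=\Phi_1(H_{1\bullet}V^0+J_2)-\Phi_2J_1$. In a typical block, these forms and (\ref{eq:align}) give
\begin{align}
|t_1+\Phi_2\tilde Y_2-G(V_1^0+V_1^2)|&\le1+\tfrac59+\tfrac{10\sqrt2}{9}\le4,\label{eq:t1}\\
|t_1-\overline T_1|&\le1+\tfrac13+\tfrac13+\tfrac29+\tfrac{10}9\le4.\label{eq:t2}
\end{align}
In the next block, transmitter 1 sends a codeword $u_1^q(t_1)$ from a codebook indexed by all arrays of Gaussian integers. Transmitter 2 then decodes $t_1$ together with
\begin{align}\label{eq:decoded}
w_1^c,\quad w^s_{11},\quad w^s_{21},\quad w^p_{21}.
\end{align}
It does not decode $w^p_{11}$, which reaches it below the noise level. If all the parts in (\ref{eq:decoded}) have actual rate zero, $t_1$ is replaced by a constant and this step is skipped.

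\textbf{Stage 3:} Both transmitters can now form three words for the block.
\begin{itemize}
\item The \emph{public word} $\pi$ contains all the common parts. For each $j$, it contains $w^s_{j1}-w^s_{j2}$ and the $4LN$ signs that determine $J_j$. It also contains the index of each $t_m$ among the Gaussian integer arrays within distance 4 of $\overline T_m$, with a default value if there is no such index or if $t_m$ is constant.
\item For $j=1,2$, the \emph{private word} $\omega_j$ contains the private part of $W_{j0}$, together with $w^p_{j\jb}$ and $w^s_{j1}$.
\end{itemize}
In a typical block $\pi$ determines $V^0$, $J_1$ and $J_2$, hence $\overline T_1$ and $\overline T_2$, and hence $t_1$ and $t_2$ by (\ref{eq:t2}). Each index takes at most $2^{14LN}$ values, by Lemma~\ref{lem:ball} in Appendix~\ref{app:error}. So the signs and indices use at most $36L$ bits per channel use. The rest of $\pi$ has nominal rate $R_\Sigma-\sigma_1-\sigma_2$.

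\textbf{Transmission:} There are $B+2$ blocks, with fresh messages in the first $B$. All indices that belong to a block outside $1,\ldots,B$ have fixed, known values. In block $b$, transmitter $m$ sends
\begin{align}
X_m(b)=V_m(b)+\gamma u_m^q(t_m(b-1))+U_m(b),
\end{align}
where $U_1,U_2$ are the two halves of
\[
U(b)=\gamma u^0(\pi(b-2))+\gamma K_1u^1(\omega_1(b-2))+\gamma K_2u^2(\omega_2(b-2)).
\]
Each input is a sum of nine terms of size at most $\gamma$, so the power constraint always holds.

The schedule is causal. At the end of block $b$, transmitter $m$ subtracts $U(b)$ and its own signals from the feedback. It decodes $t_\mb(b-1)$ and the other transmitter's parts of block $b-1$. It can then remove the last unknown stage 2 codeword, which gives $\tilde Y_m(b)$ and $t_m(b)$ in time for block $b+1$.

\textbf{Backward Decoding:} When receiver $j$ reaches block $b$, it has decoded $\pi(b)$, $\omega_j(b)$ and $\pi(b-1)$ from blocks $b+2$ and $b+1$. It subtracts both stage 2 signals, the term $J_\jb(b)$, and the contributions of $V^0(b)$ and of all of $V^j(b)$ except $w^p_{jj}(b)$. It then decodes $\pi(b-2)$, $\omega_j(b-2)$ and $w^p_{jj}(b)$. In the end it knows every part of every message that it wants.

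Appendix~\ref{app:error} shows that, for fixed $B$, the error probability averaged over the codebooks tends to zero as $N\to\infty$. Fixing good codebooks and letting $B\to\infty$ completes the proof.
\end{IEEEproof}

\begin{remark}[\textbf{Why Is Stage 2 Enough?}]
Let $\delta=\tau_1+\tau_2-D$. By (\ref{eq:t1}), stage 2 shows $V_1^0+V_1^2$ to transmitter 2 through $G$, and $\ell(G)=\tau_1-\delta$. So $\delta$ levels of transmitter 1 stay hidden, and $\delta$ is large when $H$ is close to singular. But in that case the cutset bound (\ref{eq:e}) is small, and less alignment is needed. Lemma~\ref{lem:resolve} in Appendix~\ref{app:det} shows that the two effects cancel.
\end{remark}

\subsection{An Outer Bound Region}\label{sec:outer}

\begin{theorem}\label{thm:outer}
Every $R\in\mathcal C$ satisfies (\ref{eq:a})--(\ref{eq:e}) with $L$ added to the right sides of (\ref{eq:a}) and (\ref{eq:b}), and $2L$ added to that of (\ref{eq:e}). All these bounds except (\ref{eq:d}) remain valid if both transmitters hear both receivers.
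\end{theorem}

\begin{IEEEproof}
Write $Y=(Y_1,Y_2)$ and $h_0=L\log\pi e$, and let $\epsilon_N\to0$ be the term from Fano's inequality. The time-averaged second moment matrix is at most $I$ for each input, and at most $2I$ for the two inputs together. The Gaussian maximum entropy bound and the concavity of $\log\det$ give
\begin{align}\label{eq:maxent}
h(Y_j^N)\le N(h_0+\rho_j+L),\qquad h(Y^N)\le N(2h_0+D+2L).
\end{align}

\textbf{Cutset Bounds:} The bounds (\ref{eq:a}) and (\ref{eq:e}) follow from Fano's inequality and (\ref{eq:maxent}).

For (\ref{eq:c}), let $\Omega$ be the messages known to transmitter $\mb$. Then $X_{\mb i}$ is a function of $(\Omega,Y^{i-1})$, so
\[
N(R_{0m}+R_{1m}+R_{2m}-\epsilon_N)\le\sum_i\left[h(Y_i|\Omega,Y^{i-1})-2h_0\right]\le N\tau_m .
\]
For (\ref{eq:d}), let $\Omega$ be all messages except $W_{0m}$ and $W_{\mb m}$. Then $X_{\mb i}$ is a function of $(\Omega,Y_\mb^{i-1})$, so
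\[
N(R_{0m}+R_{\mb m}-\epsilon_N)\le\sum_i\left[h(Y_{\mb i}|\Omega,Y_\mb^{i-1})-h_0\right]\le Nn_{\mb m}.
\]
This is the only place where we use that a transmitter hears just its own receiver.

\textbf{Proof of (\ref{eq:b}):} We use the genie of \cite{SuhTse}, which gives one receiver the other messages and the interference that its own message causes. Let $\Omega$ be all messages except $W_{\jb m}$. It includes everything that receiver $j$ wants, so
\begin{align}\label{eq:o1}
N(S_j-\epsilon_N)\le h(Y_j^N)-h(Y_j^N|\Omega).
\end{align}
Also,
\begin{align}
N(R_{\jb m}-\epsilon_N)&\le I(W_{\jb m};Y^N|\Omega)\nonumber\\
&\overset{(a)}=\sum_i\left[h(Y_{ji}|\Omega,Y^{i-1})-h_0\right]+\sum_i\left[h(Y_{\jb i}|Y_{ji},\Omega,Y^{i-1})-h_0\right]\nonumber\\
&\overset{(b)}\le h(Y_j^N|\Omega)-Nh_0+\sum_i\left[h(H_{\jb m}X_{mi}+Z_{\jb i}\,|\,H_{jm}X_{mi}+Z_{ji})-h_0\right]\nonumber\\
&\overset{(c)}\le h(Y_j^N|\Omega)-Nh_0+Nk_{\jb m}.\label{eq:o2}
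\end{align}
Step $(a)$ holds because both inputs are functions of the messages and the past outputs. Step $(b)$ holds because $X_{\mb i}$ is a function of $(\Omega,Y^{i-1})$ and conditioning reduces entropy. For $(c)$, subtract $H_{\jb m}(I+H_{jm}^*H_{jm})^{-1}H_{jm}^*$ times the conditioning variable. The time-averaged second moment of what remains is at most $I+H_{\jb m}(I+H_{jm}^*H_{jm})^{-1}H_{\jb m}^*$, whose log-determinant is $\tau_m-n_{jm}=k_{\jb m}$. Adding (\ref{eq:o1}) and (\ref{eq:o2}) and using (\ref{eq:maxent}) gives the bound.
\end{IEEEproof}

\subsection{Constant Gap to the Capacity Region}

\begin{theorem}\label{thm:gap}
Let $\mathcal R=\{(R-3\Delta)^+:R\in\mathcal P\}$. For all channel matrices,
\begin{align}
\mathcal R\subseteq\mathcal C\subseteq\mathcal R+[0,\ 188L+6L\log L]^9 .
\end{align}
\end{theorem}
\begin{IEEEproof}
The first inclusion is Theorem~\ref{thm:inner}. The inequalities that define $\mathcal P$ have coefficients 0 or 1 and nonnegative right sides. So Theorem~\ref{thm:outer} implies $(R-2L)^+\in\mathcal P$ for every $R\in\mathcal C$. Finally, $2L+3\Delta=188L+6L\log L$.
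\end{IEEEproof}

\section{The Capacity Region with Feedback from Both Receivers}\label{sec:both}

In the IC, cross feedback links add at most a constant once both direct links are present \cite{Sahai}. In the X channel, each of them removes one inequality.

\begin{theorem}\label{thm:both}
Suppose that, for one or both values of $m$, transmitter $\mb$ also hears $Y_m$. Then Theorem~\ref{thm:gap} holds with (\ref{eq:d}) deleted for those $m$.
\end{theorem}
\begin{IEEEproof}
The converse is Theorem~\ref{thm:outer}, whose proof of (\ref{eq:d}) still applies to any remaining $m$. Lemma~\ref{lem:split} does not use (\ref{eq:d}), so we keep the same split and the same signals. The only change is that transmitter $\mb$ decodes from both outputs, and adds $w^p_{mm}$ to the parts that it decodes. The appendices cover this case too.
\end{IEEEproof}

\section{Role of Feedback}

\subsection{Feedback Gain and the Missing Bound}

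The table compares (\ref{eq:gdof}) with the g.d.o.f. of the X channel without feedback, found for real gains in \cite{HCJ}, and with that of the IC with feedback \cite{SuhTse}.
\begin{center}
\begin{tabular}{l|cccccc}
$\alpha$&$[0,\frac12]$&$[\frac12,\frac34]$&$[\frac34,1)$&$(1,\frac43]$&$[\frac43,2]$&$[2,\infty)$\\\hline
X, no feedback&$2-2\alpha$&$2\alpha$&$2-\frac{2\alpha}3$&$2\alpha-\frac23$&$2$&$2\alpha-2$\\
IC, feedback&$2-\alpha$&$2-\alpha$&$2-\alpha$&$\alpha$&$\alpha$&$\alpha$\\
X, feedback&$2-\frac{2\alpha}3$&$2-\frac{2\alpha}3$&$2-\frac{2\alpha}3$&$2\alpha-\frac23$&$2\alpha-\frac23$&$2\alpha-\frac23$
\end{tabular}
\end{center}
Feedback gives an unbounded gain for $0<\alpha<\frac34$ and for $\alpha>\frac43$. In these ranges the channel without feedback is limited by a four-message bound of the Etkin--Tse--Wang type \cite{ETW,HCJ}. That bound has no counterpart in $\mathcal P$. Informally, it arises when aligned and private signals compete for the same low levels while higher levels go unused. Stage 2 lets the signals collide, and uses the higher levels to separate them.

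\subsection{Why Is There No Outage Set?}

Without feedback, a receiver must separate two structured codewords that are aligned at the other receiver. Whether it can do so depends on how well a ratio of gains is approximated by rationals \cite{Motahari,Niesen}. In our scheme no decoder has this task. A transmitter knows its own aligned codewords and subtracts them. A receiver decodes only independent random codebooks, and learns the aligned messages from those.

\section{Discussion}

\subsection{Comparison to Related Work}\label{sec:compare}

With only $W_{11}$ and $W_{22}$ present, $\mathcal P$ agrees to within a constant with the regions of \cite{SuhTse,Ashraphijuo}, whose gaps for that case are much smaller than ours. At the level of degrees of freedom, the bounds (\ref{eq:b}) are those of \cite{JafarShamai,CadambeJafar}.

From \cite{SuhTse} we take the forwarding of interference, in both its digital and its analog form, the block Markov structure, and the converse. Private signals are placed at the noise level as in \cite{ETW}. Alignment through a shared linear code comes from \cite{BPT,Nazer}, and it was combined with feedback in \cite{Mohajer}. Sending a sum of two overheard interference terms is the idea of \cite{MAT,Maleki}. Sharing messages in advance and delivering them by common and beamformed private codewords follows \cite{PV,WangTse}. Sliding-window, nonunique and backward decoding are standard \cite{EGK}. What is new is the use of $T_m$ to resolve collisions between the transmitters, and the proof that this suffices at every point of $\mathcal P$.

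\subsection{Closing the Gap}

Our constant is far too large to say anything at practical signal-to-noise ratios. It comes from uniform codewords, scalar rounding, one decoding radius for all tests, and the separate back-off of each part. Each of these is open to improvement.

\subsection{Extension to More Terminals}

The proof of (\ref{eq:b}) extends to any number of transmitters, but the scheme does not. With three or more, a transmitter that subtracts its own signal still faces several codewords of one aligned codebook. We leave that case open.

\section{Conclusion}

We have approximated the feedback capacity region of the two-user Gaussian X channel, for all nine messages and all channel matrices, to within a gap that depends only on the number of antennas. Apart from cutset bounds, the only constraint is that each receiver must hold its own messages and the visible part of any one interfering message. Feedback makes this achievable because the transmitters can align first and resolve the resulting collisions afterward.

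\appendices

\section{Determinant Inequalities}\label{app:det}

We use four facts. Recall that $\ell(M)=\ell(M^*)=I(x;Mx+z)$ for independent standard complex Gaussian vectors $x,z$.
\begin{itemize}
\item[(F1)] $\ell\left(\left[\begin{smallmatrix}M\\M'\end{smallmatrix}\right]\right)=\ell(M)+\ell\left(M'(I+M^*M)^{-1/2}\right)$. With its adjoint form, this gives
\[
\ell(H_{jm}P_{jm})=k_{jm},\qquad\ell(H_{j\bullet}K_j)=D-\rho_\jb,\qquad\ell(G)=D-\tau_2.
\]
\item[(F2)] If $0\prec\Gamma=AA^*\preceq I$, then $\ell(MA)=\log\det(\Gamma^{-1}+M^*M)+\log\det\Gamma\ge\ell(M)+\log\det\Gamma$. The matrix $K_{jm}K_{jm}^*$ is a diagonal block of $K_j^2$, so its log-determinant is $n_{\jb\mb}-\rho_\jb$ by the Schur complement formula. Hence
\[
\ell(MK_{jm})\ge\ell(M)+n_{\jb\mb}-\rho_\jb,\qquad\ell(MP_{jm})\ge\ell(M)-n_{\jb m}.
\]
\item[(F3)] Deleting rows or columns does not increase $\ell$, and $\ell\left(\left[\begin{smallmatrix}M&M'\\0&M''\end{smallmatrix}\right]\right)\ge\ell(M)+\ell(M'')$. Both follow from the chain rule for mutual information.
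\item[(F4)] $\delta=\tau_1+\tau_2-D\ge0$ and $k_{jj}\le D-\rho_\jb$. For independent standard Gaussian inputs, these say that $I(X_1;Y)\le I(X_1;Y|X_2)$ and $h(Y_j|Y_\jb,X_\jb)\le h(Y_j|Y_\jb)$.
\end{itemize}

By symmetry, we consider only the decoding done by transmitter 2. Give the parts $w_1^c$, $w^s_{j1}$ and $w^p_{j1}$ of transmitter 1 the labels $c$, $sj$ and $pj$. Their precoders are $A_c=I$, $A_{sj}=K_{j1}$ and $A_{pj}=P_{j1}$. If transmitter 2 hears only $Y_2$, put $F=H_{21}$ and $\cE=\{c,s1,s2,p2\}$. If it hears both outputs, put $F=H_{\bullet1}$ and add $p1$ to $\cE$.

For $E\subseteq\cE$, let $\nu(E)$ and $r(E)$ be the total nominal and actual rates. In both cases
\begin{align}\label{eq:total}
\nu(\cE)\le\ell(F).
\end{align}
In the first case $\nu(\cE)=R_{01}+R_{21}+(R_{11}-k_{11})^+$, which is at most $n_{21}$ by (\ref{eq:c}) and (\ref{eq:d}). In the second case (\ref{eq:total}) is (\ref{eq:c}).

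Let $M_E$ have one block column for each $e\in E$. This column is $\left[\begin{smallmatrix}FA_e\\GA_e\end{smallmatrix}\right]$ for $e\in\{c,s2,p2\}$, and $\left[\begin{smallmatrix}FA_e\\0\end{smallmatrix}\right]$ for $e\in\{s1,p1\}$.

\begin{lemma}\label{lem:resolve}
If every label in $E$ has positive nominal rate, then $\ell(M_E)\ge\nu(E)-2L\log3$.
\end{lemma}
\begin{IEEEproof}
If $c\in E$, then $\ell(M_E)\ge\ell(F)\ge\nu(E)$. Otherwise let $E_j=E\cap\{sj,pj\}$. By (F3),
\[
\ell(M_E)\ge\ell(FA_e)+\ell(GA_{e'})\qquad\text{for any }e\in E_1,\ e'\in E_2,
\]
where a term is omitted if its set is empty. We estimate the two terms.
\begin{enumerate}
\item Suppose $s1\in E_1$. By (\ref{eq:s}), $s_1\le n_{21}+n_{22}-\rho_2-\delta$. Also $\nu(E_1)\le s_1+\ell(F)-n_{21}$, since $p1$ can occur only when $\ell(F)=n_{21}+k_{11}$. So (F2) gives $\ell(FK_{11})\ge\ell(F)+n_{22}-\rho_2\ge\nu(E_1)+\delta$.
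\item Suppose $E_1=\{p1\}$. Then $F=H_{\bullet1}$, and $\ell(FP_{11})\ge k_{11}\ge\nu(E_1)$.
\item Suppose $s2\in E_2$. By (F2) and (\ref{eq:s}),
\[
\ell(GK_{21})\ge D-\tau_2+n_{12}-\rho_1=D-\rho_1-k_{22}\ge s_2+p_{21}\ge\nu(E_2).
\]
\item Suppose $E_2=\{p2\}$. By (F2), $\ell(GP_{21})\ge D-\tau_2-n_{11}=k_{21}-\delta\ge\nu(E_2)-\delta$.
\end{enumerate}
These estimates settle every $E$ except $\{p2\}$ and $\{p1,p2\}$. For $E=\{p2\}$ we have $\ell(M_E)\ge\ell(H_{21}P_{21})=k_{21}\ge\nu(E)$.

For $E=\{p1,p2\}$, the matrix $M_E$ contains $M=H_{\bullet1}[P_{11}\ P_{21}]$. The off-diagonal blocks $H_{11}P_{21}$ and $H_{21}P_{11}$ of $M$ have norm at most 1. So its block diagonal part $M_0$ satisfies $I+M_0^*M_0\preceq3(I+M^*M)$. Hence $\ell(M)\ge\ell(M_0)-2L\log3=k_{11}+k_{21}-2L\log3$.
\end{IEEEproof}

\section{Error Probability in Theorem~\ref{thm:inner}}\label{app:error}

\begin{lemma}\label{lem:ball}
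(i) At most $2^{14LN}$ Gaussian integer arrays of size $2L\times N$ lie within $|\cdot|$-distance 4 of any given array.

(ii) Let $u$ be a $d\times N$ array whose real and imaginary parts are independent and uniform on $[-\frac12,\frac12)$. Let $M$ have $d$ columns and rank at most $\kappa$. For any fixed $y$ and any $\theta\ge1$,
\[
\Pr\{|y-\gamma Mu|\le\theta\}\le2^{-N(\ell(M)-\lambda)},\qquad\lambda=L\log e+d\log\tfrac{\pi e}2+\kappa\log(162\theta^2L).
\]
\end{lemma}
\begin{IEEEproof}
(i) The unit cubes around these arrays are disjoint and lie in a ball of Euclidean radius $5\sqrt{NL}$ in $\mathbb C^{2LN}$. Its volume is at most $(25\pi e/2)^{2LN}<2^{14LN}$.

(ii) On the event, $\theta^{-2}\|y-\gamma Mu\|_F^2+2\|u\|_F^2\le N(L+d)$. Since $u$ has density 1 on its support, the probability is at most
\[
e^{N(L+d)}\int e^{-\theta^{-2}\|y-\gamma Mu\|_F^2-2\|u\|_F^2}\,du\le e^{N(L+d)}\left(\frac{(\pi/2)^d}{\det\left(I+\frac{\gamma^2}{2\theta^2}M^*M\right)}\right)^N.
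\]
Now use $2\theta^2/\gamma^2=162\theta^2L$ and $\det(I+xM^*M)\ge x^\kappa2^{\ell(M)}$ for $0<x\le1$.
\end{IEEEproof}

We need three cases of (ii), in which $\lambda$ is at most the value shown.
\begin{center}
\begin{tabular}{ccc|l}
$\kappa$&$d\le$&$\theta$&bound on $\lambda$\\\hline
$L$&$2L$&$4$&$\lambda_1=17L+L\log L$\\
$L$&$7L$&$8$&$\lambda_2=30L+L\log L$\\
$2L$&$7L$&$8\sqrt2$&$\lambda_3=45L+2L\log L$
\end{tabular}
\end{center}

It is enough to analyze the system in which every node is given the correct values of all earlier decisions, because the first wrong decision of the real system is also wrong there. In this system $t_m(b)$, $\pi(b)$ and $\omega_j(b)$ depend only on the messages, the stage 1 codebooks and the noise of block $b$. All blocks are typical with probability tending to one, so we only bound the probability of an error with all blocks typical.

\textbf{Decoding at the Transmitters:} Assume $r(\cE)>0$, since otherwise there is nothing to decode. Let $Z'$ be $Z_2$ or $Z$, according to the choice of $F$. At the end of block $b+1$, transmitter 2 knows $\tilde Y_2(b)$ and
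\[
O=FV_1(b)+Z'(b),\qquad O'=FV_1(b+1)+\gamma Fu_1^q(t_1(b))+Z'(b+1).
\]
For a tuple $w=(w_e)_{e\in\cE}$, put $v_E(w)=\gamma\sum_{e\in E}A_eu_e(w_e)$, with the codebooks of block $b$. Define $v'_E(w)$ in the same way with the codebooks of block $b+1$.

Let $f(E)=\ell([FA_e]_{e\in E})$, with $f(\emptyset)=0$. Let $E^*$ maximize $r(E)-f(E)$ over all $E\subseteq\cE$, and put
\[
\Psi=\Big(I+\sum_{e\in E^*}FA_eA_e^*F^*\Big)^{-1/2}.
\]
The decoder looks for the unique pair $(\hat w,\hat t)$ such that
\begin{align}
|O-Fv_\cE(\hat w)|&\le4,\label{eq:T1}\\
|\hat t+\Phi_2\tilde Y_2(b)-Gv_{\{c,s2,p2\}}(\hat w)|&\le4,\label{eq:T2}\\
|\Psi(O'-\gamma Fu_1^q(\hat t)-Fv'_{\cE\setminus E^*}(w'))|&\le4\quad\text{for some }(w'_e)_{e\in\cE\setminus E^*}.\label{eq:T3}
\end{align}
Thus in block $b+1$ it treats the parts in $E^*$ as noise and searches over the others.

The true pair $(w,t)$ passes. Test (\ref{eq:T2}) is (\ref{eq:t1}). In (\ref{eq:T1}) and (\ref{eq:T3}) the residual is the noise plus at most five terms of size at most $\frac19$, because $\Psi$, $\Psi FA_e$ for $e\in E^*$, and $H_{21}P_{11}$ all have norm at most 1. There are two kinds of wrong pair.

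\emph{Case $\hat t=t$ and $\hat w\ne w$.} Let $E$ be the set of labels where $\hat w$ and $w$ differ. Each of them has positive actual rate. Both tuples pass (\ref{eq:T1}) and (\ref{eq:T2}), so by the triangle inequality
\[
\left|\gamma M_E\left(u_e(\hat w_e)-u_e(w_e)\right)_{e\in E}\right|\le8\sqrt2 .
\]
This event involves only two codewords from each of several independent codebooks, so pairwise independence is enough to apply Lemma~\ref{lem:ball}. The matrix $M_E$ has rank at most $2L$ and at most $7L$ columns. By Lemma~\ref{lem:resolve} and (\ref{eq:slack}), the union over $\hat w$ has probability at most
\[
2^{N(r(E)-\ell(M_E)+\lambda_3)}\le2^{N(-\Delta+2L\log3+\lambda_3)}\to0 .
\]
There are fewer than 32 sets $E$.

\emph{Case $\hat t\ne t$.} Such a pair belongs to the list $\mathcal L$ of pairs with $\hat t\neq t$ that satisfy (\ref{eq:T2}) and $|Fv_\cE(\hat w)-Fv_\cE(w)|\le8$. This list is determined by block $b$. By Lemma~\ref{lem:ball}(ii), the expected number of $\hat w$ that differ from $w$ exactly on $E$ and satisfy the last condition is at most $2^{N(r(E)-f(E)+\lambda_2)}$. By Lemma~\ref{lem:ball}(i), each has at most $2^{14LN}$ partners $\hat t$. So the expected size of $\mathcal L$ is at most
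\[
32\cdot2^{N(r(E^*)-f(E^*)+\lambda_2+14L)} .
\]
Condition on block $b$. For $\hat t\ne t$, the codeword $u_1^q(\hat t)$ is uniform and independent of everything else in (\ref{eq:T3}). By (F1) and (F3), $\ell(\Psi F)\ge\ell(F)-f(E^*)$. So a pair in $\mathcal L$ passes (\ref{eq:T3}) with probability at most
\[
2^{N(r(\cE\setminus E^*)-\ell(F)+f(E^*)+\lambda_1)}.
\]
When we multiply the two bounds, $f(E^*)$ cancels. By (\ref{eq:total}) and (\ref{eq:slack}), the product is at most
\[
32\cdot2^{N(r(\cE)-\ell(F)+\lambda_1+\lambda_2+14L)}\le32\cdot2^{N(-\Delta+61L+2L\log L)}=32\cdot2^{-NL}\to0 .
\]

\textbf{Decoding at the Receivers:} If all the parts wanted by receiver $j$ have actual rate zero, it does nothing. Otherwise, after its subtractions in block $b$, it holds
\[
\gamma H_{j\bullet}u^0(\pi)+\gamma H_{j\bullet}K_ju^j(\omega_j)+\gamma H_{jj}P_{jj}u^p_{jj}(w^p_{jj})+\Xi,
\]
where $\pi$ and $\omega_j$ belong to block $b-2$ and
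\[
\Xi=Z_j+(H_{j\bullet}V^\jb-J_\jb)+\gamma H_{j\bullet}K_\jb u^\jb(\omega_\jb).
\]
By (\ref{eq:align}), $|\Xi|\le\frac{10}9+\frac13+\frac19\le4$. The receiver looks for the unique triple $(\hat\pi,\hat\omega_j,\hat w^p_{jj})$ whose residual has size at most 4. In each case below we apply Lemma~\ref{lem:ball}(ii) to one wrong codeword, which is independent of the rest of the residual.
\begin{enumerate}
\item $\hat\pi\ne\pi$. Apart from the signs and indices, the triple has nominal rate $R_\Sigma-\sigma_\jb$, which is at most $\rho_j$ by (\ref{eq:sigma}). This sum includes every part that the receiver wants, so (\ref{eq:slack}) applies. Each difference $w^s_{i1}-w^s_{i2}$ takes at most twice as many values as an aligned part. So there are at most $4\cdot2^{N(\rho_j-\Delta+36L)}$ triples, and each passes with probability at most $2^{-N(\rho_j-\lambda_1)}$.
\item $\hat\pi=\pi$ and $\hat\omega_j\ne\omega_j$. There are at most $2^{N(\sigma_j-\Delta)}$ such triples. Each passes with probability at most $2^{-N(D-\rho_\jb-\lambda_1)}$, by (F1), and $\sigma_j\le D-\rho_\jb$ by (\ref{eq:sigma}).
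\item Only $\hat w^p_{jj}$ is wrong. There are at most $2^{N(k_{jj}-\Delta)}$ such triples, and each passes with probability at most $2^{-N(k_{jj}-\lambda_1)}$.
\end{enumerate}
Since $\Delta>36L+\lambda_1$, all three contributions tend to zero. A union bound over the four nodes and the $B+2$ blocks completes the proof.

\end{document}
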